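\documentclass[runningheads,a4paper,envcountsame]{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\E}{\textsc{E}}
\newcommand{\Guard}{\textsc{Guard}}
\newcommand{\DTIME}{\textsc{DTime}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\logred}{\preceq_{\log}}
\newcommand{\piece}[1]{\smallskip\noindent{\bf #1.}}

\begin{document}

\title{A short proof that the guarding game is \E-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the guarding game, a team of cops moves inside one region of a graph and
tries to keep out a single Robber, who moves outside it. \v S\'amal and Valla
proved that deciding the winner on directed graphs is \E-complete under
log-space reductions, via length order $n(\log n)^2$. We give a short proof of
their theorem. It simulates an alternating Turing machine directly, with one
cop per tape cell, one round of the game per step of the machine, and a single
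kind of gadget. The length order improves to $n\log n$, which is optimal.
\keywords{pursuit game, graph guarding game, computational complexity,
E-completeness, alternating Turing machine}
\end{abstract}

\section{Introduction and motivation}

An instance $(G,V_C,c)$ of the \emph{guarding game} of Fomin et al.~\cite{HGG}
consists of a directed graph $G$ on a vertex set $V$, a \emph{cop-region}
$V_C\subset V$ and a number $c$ of cops. The set $V_R=V\setminus V_C$ is the
\emph{robber-region}. First Robber chooses a vertex of $V_R$. Then the cops
choose vertices of $V_C$, not necessarily distinct. From then on the two sides
alternate, Robber first, with full information. On his turn, Robber stays put
or follows an arc to a vertex with no cop on it. On their turn, each cop stays
put or follows an arc within $V_C$. Robber wins if he ever enters $V_C$, and
the cops win otherwise.

The game is a relative of Cops and Robbers. That game was proved complete for
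exponential time by Goldstein and Reingold~\cite{GoRe} for directed graphs, and
by Kinnersley~\cite{Kinn,Kinn2} for undirected graphs. Virgile~\cite{Vir}
obtained similar results for versions of eternal domination, another game about
defending a graph forever.

\begin{definition}
The \emph{guarding decision problem} \Guard\ is the language of all instances
$(G,V_C,c)$ in which Robber has a winning strategy. An instance is written as
a list of the vertices, with those of $V_C$ marked, a list of the arcs, and the
number $c$. Vertex names and numbers are binary.
\end{definition}

Fomin et al.~\cite{HGG} showed that the problem is polynomial when the
robber-region is a path, \textsc{NP}-complete when it is a tree, and
\textsc{PSpace}-complete when it is a directed acyclic graph. They asked about
the general case. \v S\'amal and Valla~\cite{SV}, building on their work with
Stola\v r~\cite{SSV}, proved it complete for $\E=\DTIME(2^{O(n)})$.

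Their theorem also controls the size of the reduction. We write
\emph{$\E\logred\Guard$ via length order $\ell(n)$} if every $L\in\E$ has a
log-space many-one reduction to \Guard\ that maps words of length $n$ to words
of length $O(\ell(n))$, where the constant may depend on $L$. We prove the
following.

\begin{theorem}\label{t:main}
The problem \Guard\ is \E-complete under log-space reductions, and
$\E\logred\Guard$ via length order $n\log n$.
\end{theorem}

This contains the main theorem of~\cite{SV}, where the length order is
$n(\log n)^2$. Saving the logarithm makes the upper and lower time bounds meet.

\begin{corollary}\label{c:time}
\Guard\ can be decided in time $2^{O(n/\log n)}$. On the other hand, there is
a constant $d>1$ such that every deterministic Turing machine deciding \Guard\
has worst-case running time greater than $d^{\,n/\log n}$ for infinitely many
input lengths $n$.
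\end{corollary}

The proof in~\cite{SV} starts from a formula game of Stockmeyer and
Chandra~\cite{StoCha} and uses eight kinds of gadgets. In the formula game at
most one variable changes per move, so all other variables must be held still,
and each player has a winning condition of his own. We avoid both difficulties
by starting from alternating machines, which are also the source of the formula
game's hardness. \emph{Every} cop moves in \emph{every} round, and his vertex
records the old and the new content of one tape cell. Robber's only way to win
is to point at a cell that was not updated correctly. The one outside result
needed for Theorem~\ref{t:main} is the description of \E\ by alternating linear
space~\cite{CKS}.

Several ingredients are borrowed. Our gadget is the Blocker of~\cite{SV}. The
upper bound and the idea of a start vertex that attacks the intended positions
of the cops are also from~\cite{SV}. Checking a computation in windows of three
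cells is familiar from proofs of the Cook--Levin theorem. Cyclically ordered
layers that keep the cops moving appear, for Cops and Robbers, in~\cite{Kinn2}.

\section{The \E-completeness proof}

\subsection{An algorithm in \E}

\begin{lemma}\label{l:upper}
An instance of \Guard\ of length $n$ can be decided in time
$2^{O(|V|)}n^{O(1)}$. In particular, $\Guard\in\E$.
\end{lemma}

\begin{proof}
If $c\ge|V_C|$, the cops win by filling $V_C$. Otherwise their positions form
one of $\binom{|V_C|+c-1}{c}\le 4^{|V|}$ multisets, so the game has
$2^{O(|V|)}$ positions. Whether the cops can move from one multiset to another
is a bipartite matching problem. Mark the positions with Robber in $V_C$. Then
repeatedly mark each position with Robber to move and some successor marked,
and each position with the cops to move and all successors marked. This finds
the positions won by Robber, in time polynomial in the number of positions.
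Accept if, for some start of Robber, every placement of the cops gives a marked
position.
\qed\end{proof}

\subsection{Reduction from an alternating machine}

The states of an \emph{alternating Turing machine} are existential, universal,
accepting or rejecting. The machine accepts its input if the initial
configuration is the root of an \emph{accepting tree}. This is a finite tree of
configurations in which an existential node has one of its successors as its
child, a universal node has all its successors as children, and the leaves are
accepting.

\begin{theorem}[Chandra, Kozen, Stockmeyer~\cite{CKS}]\label{t:cks}
A language is in \E\ if and only if it is accepted by an alternating Turing
machine in space $O(n)$.
\end{theorem}

Fix $L\in\E$, such a machine $M$ for $L$, and an input $w$ of length $n$. We
make three routine assumptions.
\begin{enumerate}
\item $M$ has one tape of $m=\kappa n+2$ cells, for a constant integer
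$\kappa\ge1$, and the head never leaves it. Initially the tape holds $w$,
padded with blanks, between two end markers. (Put all tapes on separate tracks,
and reject if space runs out.) We may therefore regard the tape as circular and
index it by $\Z_m$.
\item An existential configuration has exactly two moves, numbered $0$ and $1$,
which may coincide. There are no rejecting states. (Split larger choices into
binary ones, and replace rejection by an existential state that loops forever.)
\item A universal configuration has at least one move, and its moves change
only the state. (Store the chosen transition in the state, and execute it in an
extra existential step.)
\end{enumerate}

Let $Q$ be the set of states, $\Gamma$ the tape alphabet, and
$\Sigma=\Gamma\cup(Q\times\Gamma)$. A configuration is a word $x\in\Sigma^m$ in
which exactly one letter, the one under the head, carries a state. Let $z$ be
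the initial configuration.

For $b\in\{0,1\}$, we define the \emph{$b$-successors} of a configuration. An
existential configuration has one, the result of move $b$. For a universal
configuration, all successors are $b$-successors. An accepting configuration
has none. Put $W_0=\emptyset$ and
\[
W_{k+1}=\{x \mid \text{for some $b$, all $b$-successors of $x$ lie in $W_k$}\}.
\]
Then $W_k$ is the set of roots of accepting trees with at most $k$ levels. So,
writing $W=\bigcup_k W_k$, we have $w\in L$ if and only if $z\in W$. The sets
$W_k$ increase and a configuration has finitely many successors, hence
\begin{equation}\label{e:escape}
\text{if $x\notin W$, then for each $b$ some $b$-successor of $x$ is not in $W$.}
\end{equation}

\begin{lemma}\label{l:local}
There are maps $F_0,F_1\colon\Sigma^3\to2^\Sigma$, depending only on $M$, such
that a word $y\in\Sigma^m$ is a $b$-successor of a configuration $x$ if and
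only if
\[
y_i\in F_b(x_{i-1},x_i,x_{i+1})\qquad\text{for all } i\in\Z_m .
\]
\end{lemma}

\begin{proof}
Only triples $(\lambda,a,\rho)$ carrying at most one state matter. If one of
the three letters carries an existential state, the triple determines the
content of the middle cell after move $b$; let $F_b(\lambda,a,\rho)$ consist of
that letter. If $a=(s,\gamma)$ with $s$ universal, let it consist of all
$(s',\gamma)$ such that $M$ can pass from $s$ to $s'$ when reading $\gamma$. If
$a$ carries an accepting state, let it be empty. In all other cases let it be
$\{a\}$. The equivalence is immediate for each of the three types of $x$.
\qed\end{proof}

\subsection{The construction}

We build a game $\G_w$ with $c=m$ cops. Robber will choose the bit $b$, and the
cops will have to display a $b$-successor of the current configuration. Below,
$t$ ranges over $\Z_2$, $i$ over $\Z_m$, $b,b'$ over $\{0,1\}$, and
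$a,a',a'',\lambda,\rho$ over $\Sigma$.

\piece{Cell vertices}
The cop-region contains the vertices $[t,i,a,a']$, with all arcs
\[
[t,i,a,a']\to[t+1,i,a',a''].
\]
We say that $[t,i,a,a']$ has \emph{parity} $t$, \emph{column} $i$ and
\emph{old letter} $a$. For $x,y\in\Sigma^m$, let
\[
C_t(x,y)=\{[t,i,x_i,y_i]\mid i\in\Z_m\}.
\]
Cops standing on $C_t(x,y)$ can move to $C_{t+1}(y,y')$ in one turn, for any
$y'\in\Sigma^m$.

\piece{Control vertices}
The robber-region contains a vertex $r$ and four vertices $u_{t,b}$, with all
arcs
\[
r\to u_{1,b},\qquad u_{t,b}\to u_{t+1,b'},\qquad r\to[0,i,z_i,z_i].
\]

\piece{Test gadgets}
For every $\tau=(t,b,i,\lambda,\rho)$, add vertices $p_\tau\in V_R$ and
$q_\tau\in V_C$, the path $u_{t,b}\to p_\tau\to q_\tau$, and an arc to $q_\tau$
from each vertex of
\begin{align*}
S_\tau={}&\{[t,i-1,a,a']\mid a\ne\lambda\}\ \cup\ \{[t,i+1,a,a']\mid a\ne\rho\}\\
&\cup\ \{[t,i,a,a']\mid a'\in F_b(\lambda,a,\rho)\}.
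\end{align*}
A cop on $S_\tau$ witnesses the statement ``if the neighbours of cell $i$ held
$\lambda$ and $\rho$, then cell $i$ was updated correctly''.

\smallskip
There are no other vertices or arcs.

\begin{lemma}\label{l:size}
The instance $\G_w$ has length $O(n\log n)$ and is computable from $w$ in
logarithmic space.
\end{lemma}

\begin{proof}
Since $\Sigma$ is fixed, each $i\in\Z_m$ contributes a bounded number of
vertices and arcs. Name each vertex by a tag of constant length, followed by
its index $i$, if it has one, in binary. The total length is
$O(m\log m)=O(n\log n)$. To print the instance, loop over $i$, computing $i\pm1$
modulo $m$ and looking up $z_i$ from the input. This takes a bounded number of
counters of $O(\log n)$ bits.
\qed\end{proof}

\subsection{Proof of correctness}

\begin{lemma}\label{l:cops}
If $z\notin W$, then the cops win $\G_w$.
\end{lemma}

\begin{proof}
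If Robber starts on some $p_\tau$, the cops occupy $q_\tau$ and he can never
move. Otherwise, as long as he is on a control vertex, the cops arrange that
before each of his turns one of the following holds:
\begin{enumerate}
\item[(a)] Robber is on $r$ and the cops are on $C_0(z,z)$;
\item[(b)] Robber is on $u_{t,b}$ and the cops are on $C_t(x,y)$, where
$y\notin W$ is a $b$-successor of a configuration $x$.
\end{enumerate}
They can achieve this when they are placed, using \eqref{e:escape} with $x=z$
in case (b). In neither case can Robber enter $V_C$ on his next move. If he
stays put, so do the cops.

In both cases the cops stand on a set $C_t(x,y)$ with $y\notin W$. If Robber
moves to a control vertex, it is some $u_{t+1,b'}$. By \eqref{e:escape}, $y$
has a $b'$-successor $y'\notin W$. The cops move to $C_{t+1}(y,y')$, and (b)
holds.

His only other option is to go from $u_{t,b}$ to $p_\tau$ for some
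$\tau=(t,b,i,\lambda,\rho)$. If $\lambda\ne x_{i-1}$ or $\rho\ne x_{i+1}$, the
cop in column $i-1$ or $i+1$, respectively, is on $S_\tau$. Otherwise
$y_i\in F_b(\lambda,x_i,\rho)$ by Lemma~\ref{l:local}, and the cop in column
$i$ is on $S_\tau$. So some cop can step to $q_\tau$ and remain there, and
Robber never moves again.
\qed\end{proof}

\begin{lemma}\label{l:robber}
If $z\in W$, then Robber wins $\G_w$.
\end{lemma}

\begin{proof}
Robber starts on $r$. The $m$ cops must take the $m$ vertices of $C_0(z,z)$, or
he wins at once. It thus suffices to prove the following by induction on $k$.
\begin{quote}
Suppose that the cops are on $C_t(x,y)$ with $y\in W_k$, and that Robber is to
move from a vertex with arcs to $u_{t+1,0}$ and $u_{t+1,1}$. Then Robber wins.
\end{quote}
For $k=0$ this is vacuous. For $k\ge1$, Robber picks $b$ such that all
$b$-successors of $y$ lie in $W_{k-1}$, and moves to $u_{t+1,b}$. Consider the
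position after the cops' reply, and the tests
\[
\tau_i=(t+1,b,i,y_{i-1},y_{i+1}),\qquad i\in\Z_m .
\]
No cop is on $q_{\tau_i}$, because a cop can enter it only from a cell vertex
of parity $t+1$, and a turn ago all cops were on cell vertices of parity $t$.
Hence, if some $S_{\tau_i}$ contains no cop, Robber wins by moving to
$p_{\tau_i}$ and then to $q_{\tau_i}$.

Suppose instead that every $S_{\tau_i}$ contains a cop. A cop on a cell vertex
of parity $t+1$ and column $j$ has just come from $[t,j,x_j,y_j]$, so his old
letter is $y_j$. By the choice of $\tau_i$, a cop on $S_{\tau_i}$ therefore
cannot be in column $i-1$ or $i+1$. He must be on a vertex $[t+1,i,y_i,y'_i]$
with
\[
y'_i\in F_b(y_{i-1},y_i,y_{i+1}).
\]
As this holds for every $i$, the $m$ cops stand on $C_{t+1}(y,y')$. By
Lemma~\ref{l:local}, $y'$ is a $b$-successor of $y$, so $y'\in W_{k-1}$. Robber
is on $u_{t+1,b}$, and the induction hypothesis applies.
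\qed\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[of Theorem~\ref{t:main}]
Lemma~\ref{l:upper} gives $\Guard\in\E$. Let $L\in\E$. By Lemmas~\ref{l:cops}
and~\ref{l:robber}, Robber wins $\G_w$ if and only if $z\in W$, that is, if and
only if $w\in L$. By Lemma~\ref{l:size}, the map $w\mapsto\G_w$ is a log-space
reduction of length order $n\log n$.
\qed\end{proof}

The same proof works when starting positions are part of the input: prescribe
$r$ for Robber and $C_0(z,z)$ for the cops.

\begin{proof}[of Corollary~\ref{c:time}]
A list of $|V|$ distinct names takes $\Omega(|V|\log|V|)$ bits. So an instance
of length $n$ has $O(n/\log n)$ vertices, and Lemma~\ref{l:upper} gives the
upper bound.

By the time hierarchy theorem~\cite{HS}, there is a language
$L\in\E\setminus\DTIME(2^n)$. Choose $\beta\ge1$ so that its reduction maps
words of length $n\ge2$ to instances of length at most $\beta n\log n$, and put
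$d=2^{1/(2\beta)}$. Suppose that some machine decides \Guard\ in time
$d^{\,N/\log N}$ for all large input lengths $N$. Then $L$ can be decided in
time $n^{O(1)}+O(d^{\,\beta n})=O(2^{n/2})$, a contradiction.
\qed\end{proof}

The upper bound also shows that the length order in Theorem~\ref{t:main} is
optimal for our encoding. Length order $o(n\log n)$ would put all of \E\ in
time $2^{o(n)}$, contrary to the time hierarchy theorem.

\section*{Further questions}

\v S\'amal and Valla~\cite{SV} ask what happens when the strongly connected
components of $G$ have bounded size. Each component of our graph is a single
vertex, the set of the four vertices $u_{t,b}$, or a column of $2|\Sigma|^2$
cell vertices. Applying the construction to one fixed \E-complete language,
such as \Guard\ itself, gives an absolute constant $K$ for which \Guard\ remains
\E-complete on graphs whose components have at most $K$ vertices. What is the
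least such $K$?

They also ask about bounded degrees. For a fixed machine, all vertices of our
graph have bounded degree except the five control vertices. Can these exceptions
be removed by an equally simple construction?

\end{document}
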